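# Private Nash Equilibria and Weak Mediators in Arbitrary Large Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$-player games in which one player's action changes another's payoff by at most $\lambda$. Correlated equilibria of such games can be computed under joint differential privacy. Two questions have been open since 2015: can Nash equilibria be computed privately, and does every such game have a weak mediator, one that cannot verify reports? We answer both.

For a finite type set $\Theta$, approximate pure Nash equilibria can be computed privately with error $\tilde O(\lambda\sqrt n\log^{3/2}|\Theta|/\varepsilon)$. With unrestricted types this is impossible, even for two actions and $\lambda=1/n$, and no weak mediator can implement Nash equilibria either. Nevertheless, every large game has an efficient, private weak mediator, whatever its type set. For a fixed number of actions, mediators with vanishing error exist for all games exactly when $\lambda\sqrt n\to0$.

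## 1. Introduction

### 1.1 Model

We use the model of [KPRU14, KPRRU15]. There are $n\ge2$ players, an action set $A$ of size $k\ge2$, and a type set $\Theta$. Player $i$ with type $\theta$ has utility $u_i(\theta,a)\in[0,1]$ at the profile $a\in A^n$. The functions $u_i$ are public and the types are private. The game is **$\lambda$-large** if changing $a_j$ changes $u_i(\theta,a)$ by at most $\lambda$ whenever $j\ne i$.

For $t\in\Theta^n$ put
$$\operatorname{reg}_i(t,a)=\max_{b\in A}u_i(t_i,b,a_{-i})-u_i(t_i,a).$$
The profile $a$ is a **pure $\alpha$-Nash equilibrium** if every regret is at most $\alpha$.

A mechanism $\mathcal M$ maps reported types to a random profile and tells each player her own coordinate. It is **$(\varepsilon,\delta)$-jointly differentially private (JDP)** if, whenever $t$ and $t'$ differ only in coordinate $i$, every event $E$ satisfies
$$\Pr[\mathcal M(t)_{-i}\in E]\le e^\varepsilon\Pr[\mathcal M(t')_{-i}\in E]+\delta .$$

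A player may also opt out by reporting $\bot$. The mechanism is a **weak $\eta$-mediator** if
$$\mathbb E_{a\sim\mathcal M(t)}u_i(t_i,a)\ \ge\ \mathbb E_{a\sim\mathcal M(\theta',t_{-i})}u_i(t_i,f(a_i),a_{-i})-\eta\tag{1}$$
for all $t\in\Theta^n$, all $i$, all $\theta'\in\Theta\cup\{\bot\}$ and all $f:A\to A$, with $f$ constant if $\theta'=\bot$. In words, reporting truthfully and obeying is an approximate ex-post equilibrium. In particular, $\mathcal M(t)$ is an $\eta$-correlated equilibrium.

A **strong $\eta$-mediator** can verify types, so it needs (1) only for $\theta'\in\{t_i,\bot\}$. Our mechanisms treat $\bot$ as a fixed default type.

### 1.2 What was known

Liu, Farina and Ozdaglar [LFO26] compute coarse correlated equilibria of polymatrix games with error and privacy budget both tending to zero. They ask for an extension to normal-form games. The best results for games with many players are the following.

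- Kearns, Pai, Roth and Ullman [KPRU14] compute *correlated* equilibria of every large game under JDP. For fixed $k$ the error is $\tilde O(\lambda\sqrt n/\varepsilon)$, and they prove a nearly matching lower bound for private mechanisms at $\lambda=1/n$ and constant $\varepsilon$. Their algorithm yields only *strong* mediators.
- Private *Nash* equilibria, and through them *weak* mediators, were known for congestion games (Rogers and Roth [RR14]) and for low-dimensional aggregative games (Cummings, Kearns, Roth and Wu [CKRW15]).
- Given a prior on types, communication equilibria can be computed efficiently [Fuj23]. Their incentive guarantee holds on average over the prior, not ex post.

Two questions remained.

**Question 1.** Can Nash equilibria of arbitrary large games be computed under JDP, even inefficiently? This is asked in [KPRRU15, §5] and in [CKRW15].

**Question 2.** Does every large game have a weak mediator? In [CKRW15] this is called "the most interesting open question in this line of work".

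To my knowledge, neither has been answered since.

### 1.3 Results

The answer to Question 1 depends on the size of the type set.

**Theorem 1 (private Nash equilibria).** Let $2\le|\Theta|<\infty$, $0<\varepsilon\le1$ and $0<\beta,\delta\le1/e$. Every $\lambda$-large game has an $(\varepsilon,\delta)$-JDP mechanism that, on every input, outputs a pure $\alpha$-Nash equilibrium with probability at least $1-\beta$, where
$$\alpha=O\!\left(\frac{\lambda\sqrt{n\log|\Theta|\,\log(1/\delta)}}{\varepsilon}\,\log\frac{nk|\Theta|}{\beta}\right).$$

Take $\lambda=1/n$ and $k\le\mathrm{poly}(n)$. Then error and privacy budget vanish together whenever $\log|\Theta|\le n^{1/3-\Omega(1)}$. With polynomially many types, Lemma 6 below gives a weak $\tilde O(n^{-1/4})$-mediator that implements approximate Nash equilibria. An infinite type set can be replaced by a sup-norm net of its utility functions, at an extra error of twice the radius.

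**Theorem 2 (impossibility for unrestricted types).** There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $k\ge2$, some $1/n$-large game with $k$ actions and finitely many types has the following property. Suppose that

- (a) $\mathcal M$ is $(c\ln k,\,c)$-JDP, or
- (b) $\mathcal M$ is a weak $c$-mediator, or
- (c) $k\ge1/c$ and $\mathcal M$ is a strong $c$-mediator.

Then some type profile $t$ has an exact pure Nash equilibrium, and yet
$$\mathbb E_{a\sim\mathcal M(t)}\ \frac1n\sum_i\operatorname{reg}_i(t,a)\ge c .$$

The order $\log k$ in (a) is tight. Sampling $a$ with probability proportional to $\exp(-\frac\varepsilon2\sum_i\operatorname{reg}_i(t,a))$ is $(\varepsilon,0)$-private [MT07]. By Lemma 5(b), its expected average regret exceeds the minimum by at most $2\ln k/\varepsilon$.

Theorem 2 rules out the approach to Question 2 proposed in [CKRW15], which goes through private Nash equilibria. The answer to Question 2 is still yes.

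**Theorem 3 (weak mediators for all large games).** Put $s=\lambda\sqrt n$, and let $D\ge2$ be an integer with $\lceil D^2\ln k\rceil^{D+2}\le1/s$. Every $\lambda$-large game, with any type set, has a weak $(3/D)$-mediator. It is $(s+2\sqrt{s\ln(1/\delta)},\delta)$-JDP for every $\delta\in(0,1)$, and it makes at most $nk/s$ utility evaluations.

For $\lambda=1/n$ the error is $O(\log\log n/\log n)$ when $k\le\mathrm{poly}(n)$. It tends to zero whenever $\log k=n^{o(1)}$.

**Theorem 4 (the threshold is sharp).** For all $n,k\ge2$ and $\lambda>0$, some $\lambda$-large game with $k$ actions and two types has no strong $\eta$-mediator with $\eta\le\min(1,\lambda\sqrt n)/800$.

This bound applies to all mediators, private or not. So for fixed $k$, **all $\lambda$-large games have weak mediators with vanishing error if and only if $\lambda\sqrt n\to0$.** The same game shows that the factor $\lambda\sqrt n$ in Theorem 1 is necessary.

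Section 7 returns to polymatrix games. There, private Nash equilibria exist with unrestricted types, and the dense-graph guarantee of [LFO26] can be strengthened.

## 2. Tools

Call two distributions **$\rho$-close** if their Rényi divergences of every order $\omega>1$, in both directions, are at most $\omega\rho$. We use these standard facts.

- **Composition** [BS16]. Closeness parameters add under adaptive composition. Closeness is preserved by post-processing and by averaging over common randomness.
- **Conversion** [BS16]. Two $\rho$-close distributions satisfy the $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$ privacy inequality. By Pinsker's inequality, their total variation distance is at most $\sqrt{\rho/2}$.
- **Billboard lemma** [HHRRW14]. Suppose each recommendation depends only on one $(\varepsilon,\delta)$-differentially private message, the player's own report, and independent randomness. Then the mechanism is $(\varepsilon,\delta)$-JDP.
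- **Hedge** [CL06, Theorem 2.2]. On any sequence of $W$ payoff vectors in $[0,1]^k$, exponential weights with step $\gamma$ has average regret at most $\ln k/(\gamma W)+\gamma/8$.

For a function $g$ on a finite set $X$, let $\mathrm{Gibbs}(g)$ be the distribution proportional to $e^g$. The next lemma is known [MT07, CR21].

**Lemma 5.**

(a) If $\|g-g'\|_\infty\le\Delta$, then $\mathrm{Gibbs}(g)$ and $\mathrm{Gibbs}(g')$ are $\Delta^2/2$-close.

(b) Under $\mathrm{Gibbs}(g)$ we have $\mathbb Eg\ge\max g-\ln|X|$ and $\Pr[g<\max g-\ln(|X|/\beta)]\le\beta$.

*Proof.* (a) Put $h=g-g'$ and $\psi(y)=\ln\mathbb Ee^{yh}$, with expectations under $\mathrm{Gibbs}(g)$. The divergence of order $\omega$ equals $\psi(\omega-1)/(\omega-1)+\psi(-1)$. Hoeffding's lemma gives $\psi(y)\le y\,\mathbb Eh+y^2\Delta^2/2$, so the divergence is at most $\omega\Delta^2/2$.

(b) The mean $\mathbb Eg$ equals $\ln\sum e^g$ minus the entropy. The tail bound is a union bound. ∎

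**Lemma 6** (after [RR14]). An $(\varepsilon,\delta)$-JDP mechanism with $\mathbb E\operatorname{reg}_i(t,\mathcal M(t))\le\alpha$ for all $i,t$ is a weak $(\alpha+\varepsilon+\delta)$-mediator.

*Proof.* Any deviation earns at most the expectation of $\max_bu_i(t_i,b,a_{-i})$, a $[0,1]$-valued function of $a_{-i}$. Changing $i$'s report moves the law of $a_{-i}$ by at most $1-e^{-\varepsilon}+\delta\le\varepsilon+\delta$ in total variation. ∎

## 3. Private Nash equilibria: proof of Theorem 1

We keep a public set of candidate type profiles and solve for an exact equilibrium against its median payoffs. This step uses no private data. We then test privately whether the medians are accurate. If one is not, we discard half of the candidates.

The halving comes from the median mechanism [RR10], and the private choice of a bad query from iterative data release [HLM12]. The new step is to choose the queries by a fixed-point theorem, so that no learning dynamics need to converge.

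**Median equilibria.** A *rule* $x$ assigns a mixed action $x_{i,\theta}$ to every player $i$ and type $\theta$. For a query $q=(i,\theta,b)$ define
$$v_q(x,t)=\mathbb E\,u_i(\theta,b,a_{-i}),\qquad a_j\sim x_{j,t_j}\text{ independently}.$$
This is continuous in $x$. Changing one coordinate of $t$ changes the law of at most one opponent's action, so it changes $v_q$ by at most $\lambda$.

For nonempty $C\subseteq\Theta^n$, let $\bar v_q(x,C)$ be the $\lceil|C|/2\rceil$-th smallest of the numbers $v_q(x,t')$, $t'\in C$. It is also continuous in $x$. Send $x$ to the set of rules $x'$ in which every $x'_{i,\theta}$ is supported on $\arg\max_b\bar v_{(i,\theta,b)}(x,C)$. This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point. Choose one, $x(C)$, in advance for every $C$.

**The mechanism.** Set
$$R=\lfloor n\log_2|\Theta|\rfloor+1,\qquad \kappa=\frac{\varepsilon}{2\lambda\sqrt{R\ln(1/\delta)}},\qquad \xi=\frac1\kappa\ln\frac{2R(2nk|\Theta|+1)}{\beta}.$$
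Start with $C=\Theta^n$ and repeat:

1. Put $x=x(C)$.
2. Give the option STOP the score $2\xi$. For each query $q$ and sign $\sigma=\pm1$, give the option $(q,\sigma)$ the score $\sigma\,(v_q(x,t)-\bar v_q(x,C))$. Draw an option from $\mathrm{Gibbs}(\kappa\cdot\text{score})$.
3. If it is STOP, leave the loop. Otherwise replace $C$ by
$$\{t'\in C:\ \sigma\,(v_q(x,t')-\bar v_q(x,C))>0\},$$
and leave the loop if this set is empty.

Finally, using the last rule $x$, recommend $a_i\sim x_{i,t_i}$ independently.

**Privacy.** Each replacement at least halves $|C|$, so there are at most $R$ rounds. The current $C$ and $x$ are functions of the options drawn earlier. By Lemma 5(a) and composition, the option sequences on neighbouring inputs are $\rho$-close for
$$\rho=R\kappa^2\lambda^2/2=\varepsilon^2/(8\ln(1/\delta)).$$
Since $\rho+2\sqrt{\rho\ln(1/\delta)}\le\varepsilon$, the billboard lemma gives $(\varepsilon,\delta)$-JDP.

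**Accuracy.** By Lemma 5(b), with probability at least $1-\beta/2$ every drawn option scores within $\xi$ of the best. Assume this happens.

Every drawn pair $(q,\sigma)$ then has score at least $\xi>0$, so the true profile $t$ stays in $C$. The loop therefore ends with STOP, and at that point $|v_q(x,t)-\bar v_q(x,C)|\le3\xi$ for all $q$. Hence every action in the support of $x_{i,t_i}$ maximizes $b\mapsto v_{(i,t_i,b)}(x,t)$ to within $6\xi$.

By McDiarmid's inequality, with probability at least $1-\beta/2$, all $i$ and $b$ satisfy
$$|u_i(t_i,b,a_{-i})-v_{(i,t_i,b)}(x,t)|\le\lambda\sqrt{(n/2)\ln(4nk/\beta)} .$$
All regrets are then at most $6\xi+\lambda\sqrt{2n\ln(4nk/\beta)}$, which is the claimed bound. ∎

## 4. Impossibility: proof of Theorem 2

We embed an exponentially long path in $A^n$ and design incentives whose only approximate equilibria lie at its end. Each player is then made blind to the end and to a small random set of other vertices. Near those vertices her utility is zero.

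Many stretches of the path are hidden from everyone, so the reports do not reveal which of them is the end. An accurate mechanism must therefore choose a place to which unusually many players are blind. Privacy forbids this. So do incentives, because players dislike such places.

Embedding a path in a fixed-point problem goes back to [HPV89], and using codes for it to [Rub16]. Step 5 adapts the principle that privacy implies generalization [DFHPRR15]. Throughout, $n$ exceeds a sufficiently large absolute constant.

### Step 1. A map whose approximate fixed points lie at the end of a path

Let $N\ge4$, and index coordinates by positions $0,\dots,N$. Write $y_+=\max(y,0)$, and let $e_j$ be the unit vectors.

For real $p\in[0,N]$, let $\Gamma(p)$ be the probability vector with entries $\Gamma(p)_j=(1-|p-j|)_+$. For $z\in[0,1]^{N+1}$ define
$$\Pi(z)_j=\Big(z_j-\max_{l:\,|l-j|\ge2}z_l\Big)_+ .$$
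Then $0\le\Pi(z)\le z$, the map $\Pi$ is 2-Lipschitz in $\ell_\infty$, and $\Pi(\Gamma(p))=\Gamma(p)$.

Two non-adjacent coordinates of $\Pi(z)$ cannot both be positive. So $\Pi(z)=r\,\Gamma(p)$, where $r=\|\Pi(z)\|_1$ and $p$ is unique if $r>0$.

Let $h(r)=\min(1,4r)$. Let $\tau(r)$ equal $-2$ for $r\le1/4$ and $2$ for $r\ge1/2$, and be linear in between. Let $p'$ be the point of $[0,N]$ nearest to $p+\tau(r)$. Define
$$F(z)=(1-h(r))\,e_0+h(r)\,\Gamma(p'),$$
with $F(z)=e_0$ if $r=0$. This is a probability vector with at most three nonzero entries.

**Lemma 7.**

(a) $\|F(z)-F(z')\|_1\le192\|z-z'\|_\infty$.

(b) If $z_{N-1}=z_N=0$, then $\|F(z)-z\|_\infty\ge1/25$.

*Proof.* (a) Move from $z$ to $z'$ along a segment in unit time. Its image under $\Pi$ is piecewise linear, with $\ell_1$-speed $S\le4\|z-z'\|_\infty$. The image splits into finitely many segments, each in a cone spanned by some $e_j,e_{j+1}$.

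On such a cone, $r=\Pi_j+\Pi_{j+1}$ and $p=j+\Pi_{j+1}/r$. Hence $|\dot r|\le S$ and $r|\dot p|\le S$. The map $\Gamma$ is 2-Lipschitz into $\ell_1$, and $F$ is continuous at $r=0$. Almost everywhere,
$$\|\dot F\|_1\le8|\dot r|+2h(r)\big(|\dot p|+16|\dot r|\big)\le48S .$$

(b) Suppose $\Delta=\|F(z)-z\|_\infty<1/25$.

*Case $r\ge1/4$.* Here $F(z)=\Gamma(p')$, so $\|\Pi(z)-\Gamma(p')\|_\infty\le2\Delta$. Thus $\Pi(z)$ has mass at least $1-4\Delta>1/2$ on the support of $\Gamma(p')$. In particular $\tau(r)=2$. Since $p\le N-2$, we get $p'=p+2$. But then $\Gamma(p)$ and $\Gamma(p')$ have disjoint supports, a contradiction.

*Case $r<1/4$.* We claim that $\|F(z)-e_0\|_\infty\le8\Delta$. If $r=0$ or $p\le2$, then $F(z)=e_0$. Otherwise $p'=p-2$, and $F(z)$ vanishes on the support of $\Gamma(p)$, where $z$ has an entry of size at least $r/2$. So $r\le2\Delta$ and $h(r)\le8\Delta$, which proves the claim.

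It follows that $\|z-e_0\|_\infty\le9\Delta$. Then $r\ge\Pi(z)_0\ge1-18\Delta>1/4$, a contradiction. ∎

### Step 2. Embedding the map in action profiles

Put $\chi(b,b')=1$ if $b=b'$, and $\chi(b,b')=-1/(k-1)$ otherwise. This is the Gram matrix of a regular simplex. So
$$\langle a,a'\rangle=\frac1n\sum_i\chi(a_i,a'_i)$$
is an inner product of unit vectors. Fix
$$\mu=10^{-3},\qquad c_0=\mu^3/9,\qquad N=4\lceil k^{c_0n}\rceil,\qquad K=500 .$$

There exist codewords $x^0,\dots,x^N\in A^n$ with $|\langle x^v,x^{v'}\rangle|\le\mu$ for all $v\ne v'$. To see this, choose them at random.

- If $k\le4^{1/\mu}$, a given pair fails with probability at most $2e^{-\mu^2n/2}$, by Hoeffding's inequality.
- If $k>4^{1/\mu}$, failure requires at least $\mu n$ agreements. This has probability at most $2^nk^{-\mu n}\le k^{-\mu n/2}$.

Both bounds are at most $2k^{-3c_0n}$, so a union bound applies.

We call the indices $v$ *labels*. Put $y_v(a)=\langle a,x^v\rangle$. Changing one action changes $y_v$ by at most $2/n$.

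Say that $a$ **touches** $v$ if $y_v(a)>1/18$. If $a$ touches $J\ge1$ labels, Cauchy–Schwarz gives $J/18<\sqrt{J+\mu J^2}$. Hence **every profile touches at most $K$ labels.**

Write $[\,\cdot\,]_0^1$ for clipping to $[0,1]$, and set $z_v(a)=[9y_v(a)-1]_0^1$. An *ordering* is a bijection $\pi$ from positions to labels with $\pi(0)=0$. Its *end* is $\{\pi(N-1),\pi(N)\}$. Let $F_\pi$ be $F$ with coordinate $j$ renamed $\pi(j)$. Define
$$w(a)=F_\pi(z(a))-z(a),\qquad \varphi_i(b,a)=\sum_vw_v(a)\,\chi(b,x^v_i),$$
$$R_i(a)=\max_b\varphi_i(b,a)-\varphi_i(a_i,a).$$
We have $|\varphi_i|\le\|w\|_1\le K+1$ and $0\le R_i\le2\|w\|_1$. By Lemma 7(a), changing one action changes $w$ by at most $18(192+2K)/n$ in $\ell_1$.

**Lemma 8.** Every profile satisfies $\frac1n\sum_iR_i(a)\ge\|w(a)\|_1/10$. If $a$ does not touch the end, then $\|w(a)\|_1\ge1/25$.

*Proof.* The second statement follows from Lemma 7(b).

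For the first, let $w^+$ and $w^-$ be the positive and negative parts of $w$. If $w_v>0$, then $z_v<1$ and so $y_v<2/9$. If $w_v<0$, then $z_v>0$ and so $y_v>1/9$. Therefore
$$\frac1n\sum_i\varphi_i(a_i,a)=\sum_vw_vy_v\le\tfrac29\|w^+\|_1-\tfrac19\|w^-\|_1 .$$

Let $v^*$ maximize $w_v$. At most three entries of $w$ are positive and at most $K<N$ are negative, so $w_{v^*}\ge\|w^+\|_1/3$. Hence
$$\frac1n\sum_i\varphi_i(x_i^{v^*},a)=\sum_vw_v\langle x^{v^*},x^v\rangle\ge\tfrac13\|w^+\|_1-\mu\|w\|_1 .$$
The difference of the two averages is at least $(1/9-\mu)\|w\|_1\ge\|w\|_1/10$. ∎

### Step 3. The game and a random type profile

Let $B$ be the least positive integer with $k^{c_0B/16}\ge1000K$. Then $B\le B_0$ for an absolute constant $B_0$, and $B=1$ once $k$ exceeds an absolute constant. Put
$$q=k^{-c_0B/8},\qquad \zeta=\frac1{1000B(K+1)} .$$
Note that $K\sqrt q\le10^{-3}$.

For a set $H$ of *hidden* labels define
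$$m_H(a)=1-\max_{v\in H}\,[18y_v(a)-1]_0^1,$$
where an empty maximum is $0$. This function has three properties:

- $m_H(a)=1$ if $a$ touches no label of $H$.
- $m_H(a)=0$ if $z_v(a)>0$ for some $v\in H$.
- Changing one action changes $m_H$ by at most $36/n$.

A **type** is a pair of functions $(m_H,\ m_Hw)$ on $A^n$ that arises from some $H$ and $\pi$. It records only these two functions, not $\pi$ itself. The utility of player $i$ with this type is
$$u_i(a)=\tfrac1{40}\,m_H(a)\,\big(1+\zeta\,\varphi_i(a_i,a)\big)\in[0,1].$$

For fixed $b$, changing one coordinate of $a$ changes $m_H(a)(1+\zeta\varphi_i(b,a))$ by less than $40/n$. So the game is $1/n$-large, and
$$\operatorname{reg}_i\ \ge\ \frac\zeta{40}\,m_H(a)R_i(a)-\frac1n .\tag{2}$$
By the choice of $\zeta$,
$$|40u_i(a)-m_H(a)|\le\frac1{1000B}.\tag{3}$$

Split the players into $G=\lceil n/B\rceil$ teams of size at most $B$. Draw a uniformly random ordering $\pi$. Independently for each team $g$, let $H_g^\circ$ contain each of $\pi(1),\dots,\pi(N-2)$ independently with probability $q$. Let $H_g$ be $H_g^\circ$ together with the end. Give every member of team $g$ the type arising from $(H_g,\pi)$, and call the resulting profile $t$.

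Every such $t$ has an exact pure Nash equilibrium. Indeed, all utilities vanish at $x^{\pi(N)}$ and after any unilateral deviation from it.

### Step 4. The reports do not reveal the end

**Lemma 9.** Any action profile computed from $t$ and independent randomness touches the end with probability at most $10^{-3}$.

*Proof.* Call a label *dark* if it lies in every $H_g$. Call a position $j\in\{4,8,\dots,N-4\}$ a *cut* if $\pi(j-1),\dots,\pi(j+2)$ are all dark. These windows are disjoint, so the number $Z$ of cuts is binomial. Its mean is
$$(N/4-1)\,q^{4G}\ \ge\ (k^{c_0n}-1)\,k^{-c_0(n+B_0)/2},$$
which tends to infinity with $n$, uniformly in $k$.

Break the path between $j$ and $j+1$ at every cut $j$. This gives an initial piece and $Z$ further pieces. Every piece ends with two dark labels. Every further piece also starts with two dark labels and has length divisible by four.

Keep the sets $H_g$ fixed and permute the $Z$ further pieces. Three things are unchanged.

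1. *The collection of pieces.* Every boundary between pieces is again a cut, and every other window lies inside a single piece.
2. *The probability of $(\pi,H_1,\dots,H_G)$.* It equals $\frac1{N!}\prod_gq^{|H_g|-2}(1-q)^{N-|H_g|}$ for every ordering whose end is dark.
3. *The profile $t$.* The function $m_{H_g}$ depends only on $H_g$. Where it is positive, no label with $z_v(a)>0$ is dark. By construction, $F_\pi(z)$ depends on $\pi$ only through the two predecessors and two successors of each label with $z_v>0$. For a label that is not dark, these lie in its own piece. So $m_{H_g}w$ is unchanged.

Now condition on the sets $H_g$, the initial piece, and the unordered collection of further pieces. This determines $t$, and each further piece is equally likely to come last. A profile touches at most $K$ pieces. So the probability in question is at most $\mathbb E\min(1,K/Z)$, which tends to zero. ∎

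### Step 5. Privacy or incentives keep the output visible

Let $a\sim\mathcal M(t)$. Expectations now include the random choice of $t$.

**Lemma 10.** If $c$ is a small enough absolute constant, each of the hypotheses (a), (b), (c) implies $\mathbb E[1-m_{H_g}(a)]\le1/100$ for every team $g$.

*Proof.* Let $a'$ be any profile computed from the types outside team $g$ and independent randomness. Given $\pi$, it is independent of $H^\circ_g$. It touches at most $K$ labels. So, using Lemma 9 for the second bound,
$$\mathbb E[1-m_{H_g^\circ}(a')]\le Kq,\qquad \mathbb E[1-m_{H_g}(a')]\le Kq+10^{-3}\le0.002 .\tag{4}$$
Fix a type $\theta_0$ in advance.

*Case (a).* Take $c\le c_0/16$, and write $\varepsilon=c\ln k$ and $\delta=c$. Let $\tilde a$ be $a$ with the coordinates of team $g$ overwritten by a fixed action. Let $a'$ be obtained in the same way after replacing all reports of team $g$ by $\theta_0$.

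Condition on $\pi$ and all hidden sets, apply JDP once for each team member, and then average. With (4), this gives
$$\mathbb E[1-m_{H_g^\circ}(\tilde a)]\le e^{B\varepsilon}Kq+Be^{(B-1)\varepsilon}\delta .$$
Since $e^{B\varepsilon}\le q^{-1/2}$, the first term is at most $10^{-3}$. By minimality of $B$ we have $e^{(B-1)\varepsilon}\le1000K$, so the second term is at most $10^{-3}$ for small $c$. Passing from $\tilde a$ to $a$ costs at most $36B/n$. Passing from $H_g^\circ$ to $H_g$ costs at most $10^{-3}$, by Lemma 9.

*Case (b).* Condition again, and replace the types of the team's members by $\theta_0$ one at a time. Inequality (1) holds at every type profile, including these intermediate ones. Apply it to the member about to be replaced, with the misreport $\theta_0$ and with $f$ the identity. By (3), each replacement raises the expectation of $m_{H_g}$ by at most $40c+2/(1000B)$.

The output after all replacements satisfies (4). Therefore
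$$\mathbb E[1-m_{H_g}(a)]\le0.002+40Bc+0.002 .$$

*Case (c).* For small $c$ we have $B=1$. Argue as in (b), with a single deviation in which the team's only member opts out and plays a fixed action. ∎

### Step 6. Conclusion

Let $\bar h$ be the average, over all players, of $1-m_{H_g}(a)$, where $g$ is the player's team. By Lemma 10 and Markov's inequality, $\Pr[\bar h>1/40]\le0.4$. By Lemma 9, with probability at least $1/2$ we have $\bar h\le1/40$ and $a$ does not touch the end.

On that event, Lemma 8 and the bound $R_i\le2\|w\|_1$ give
$$\frac1n\sum_g\sum_{i\in g}m_{H_g}(a)R_i(a)\ \ge\ \|w(a)\|_1\Big(\frac1{10}-2\bar h\Big)\ \ge\ \frac1{500}.$$
The left side is always nonnegative. So by (2), the expected average regret is at least $\zeta/40000-1/n$. Since $B\le B_0$, this exceeds a positive absolute constant for large $n$. Some $t$ in the support does at least as badly as the average. ∎

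## 5. Weak mediators: proof of Theorem 3

A private correlated equilibrium need not give a weak mediator. A misreport hardly changes the others' play, but it may produce a recommendation that says more about their play.

We limit what *any* report can reveal. The tool is the multiscale learner that Dagan, Daskalakis, Fishelson and Golowich [DDFG24] and Peng and Rubinstein [PR24] introduced for swap regret. We show that its telescoping argument also controls misreports, and that sampling its actions makes it jointly private.

**The mechanism.** Let $W=\lceil D^2\ln k\rceil$, $T=W^D$ and $\gamma=\sqrt{8\ln k/W}$. Identify the rounds $1,\dots,T$ with the leaves, from left to right, of the complete $W$-ary tree of depth $D$. The mediator simulates profiles $a^1,\dots,a^T$.

For a node $v$, let $\bar u_i^v(\theta,b)$ be the average of $u_i(\theta,b,a^r_{-i})$ over the leaves $r$ below $v$. If player $i$ reported $\theta_i$, then for each non-root node $v$ put
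$$x_i^v=\mathrm{Gibbs}\Big(\gamma\sum_{v'\text{ a left sibling of }v}\bar u_i^{v'}(\theta_i,\cdot)\Big).$$

In round $r$, independently for each player $i$, draw a uniform level $\ell\in\{1,\dots,D\}$. Then draw $a_i^r\sim x_i^v$, where $v$ is the level-$\ell$ ancestor of $r$. These distributions depend only on earlier rounds. At the end, recommend $a^r$ for a uniformly random, undisclosed $r$.

This takes $nkT\le nk/s$ utility evaluations.

**Privacy.** Fix $i$ and the other players' reports, and let $Y=(a^r_{-i})_{r\le T}$. Condition on all the level draws and on the random seeds used to sample $i$'s actions. Then $i$'s past actions are determined by her report and the past of $Y$.

Fix the past of $Y$ and change $i$'s report. This changes only coordinate $i$ of the past profiles, so each exponent of each other player changes by at most $\gamma W\lambda$. Apply Lemma 5(a), compose over fewer than $nT$ draws, and remove the conditioning. The laws of $Y$ under any two reports are $\rho$-close, where
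$$\rho=\tfrac12nT(\gamma W\lambda)^2=4s^2W^{D+1}\ln k\le\frac{4s^2W^{D+2}}{D^2}\le\frac{4s}{D^2}\le s .$$
This proves the privacy claim. The total variation distance between the two laws is at most $\sqrt{2s}/D\le1/D$.

**Incentives.** For $0\le\ell\le D$ define, using $i$'s *true* type,
$$V_\ell(Y)=W^{-\ell}\sum_{v\text{ at level }\ell}\max_b\bar u^v_i(t_i,b)\in[0,1],\qquad \Phi(Y)=\frac1D\sum_{\ell=1}^DV_\ell(Y).$$

Given the earlier rounds, $a_i^r$ and $a^r_{-i}$ are independent. So for any report and any $f$, player $i$'s expected utility is
$$\mathbb E\ \frac1D\sum_{\ell=1}^DW^{-\ell}\sum_{v\text{ at level }\ell}\ \sum_bx_i^v(b)\,\bar u_i^v(t_i,f(b)).\tag{5}$$
This is at most $\mathbb E\,\Phi(Y)$ under that report. By the total variation bound, it is at most $\mathbb E_{\rm truth}\Phi(Y)+1/D$.

Now suppose that $i$ reports truthfully and obeys. Along the children $v$ of any node $p$, the distributions $x_i^v$ are exactly Hedge on the payoff vectors $\bar u_i^v(t_i,\cdot)$. The average of these vectors is $\bar u_i^p(t_i,\cdot)$. So in every realization,
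$$\frac1W\sum_{v\text{ child of }p}\ \sum_bx_i^v(b)\,\bar u_i^v(t_i,b)\ \ge\ \max_b\bar u^p_i(t_i,b)-\sqrt{\frac{\ln k}{2W}} .$$
The last term is at most $1/D$. Hence (5) is at least
$$\mathbb E_{\rm truth}\ \frac1D\sum_{\ell=0}^{D-1}V_\ell(Y)-\frac1D\ \ge\ \mathbb E_{\rm truth}\Phi(Y)-\frac2D .$$
No deviation gains more than $3/D$. ∎

## 6. The threshold: proof of Theorem 4

We build a Hadamard reconstruction attack [DY08] into the payoffs, so that players dislike being reconstructed.

Let $m\in(n/4,n/2]$ be a power of two. Let $Q$ be an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$. Let $\phi$ clip to $[-3,3]$, so that $|y-\phi(y)|\le y^2/12$.

Types and actions are $\pm1$, and any further actions are copies of these. There are $m$ *senders*, with types $x_i$ and actions $a_i$, and $m$ *receivers*, with actions $b_j$. Their unscaled utilities are
$$\text{sender }i:\ \ x_ia_i-x_i\,\phi((Q^{\top}b)_i),\qquad\qquad\text{receiver }j:\ \ b_j\,\phi((Qa)_j).$$
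All other players get $0$. These utilities lie in $[-4,4]$, and one player changes another's utility by at most $2/\sqrt m<4/\sqrt n$.

Suppose there is a strong $\eta$-mediator in these units. Draw $x$ uniformly and fix all other types. We average three incentive constraints over $x$.

1. A sender can opt in and then play $x_i$. So $\mathbb E\,x_ia_i\ge1-\eta$, that is, $\mathbb E(a_i-x_i)^2\le2\eta$. By orthogonality and Cauchy–Schwarz, $\frac1m\mathbb E\|Q(a-x)\|_1\le\sqrt{2\eta}$.

2. A sender can opt out and play $x_i$. Then $b$ is independent of $x_i$, and she earns $1$ on average. So under truthful play $\mathbb E\,x_i\phi((Q^\top b)_i)\le\eta$. Since $\|Q^\top b\|_2^2=m$, removing the clipping gives
$$\tfrac1m\mathbb E\,b^\top Qx\le\eta+\tfrac1{12}.$$

3. Constraint (1) holds for each $x$ separately, so receiver $j$ may deviate to $\operatorname{sign}((Qx)_j)$. On both sides of her constraint, replace $Qa$ by $Qx$ and remove the clipping. Averaging over $j$ gives
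$$\tfrac1m\mathbb E\,b^\top Qx\ \ge\ \tfrac1m\mathbb E\|Qx\|_1-\eta-2\sqrt{2\eta}-\tfrac16 .$$

Each $(Qx)_j$ has second moment $1$ and fourth moment at most $3$. Hölder's inequality gives $\mathbb E|(Qx)_j|\ge1/\sqrt3$. Therefore
$$2\eta+2\sqrt{2\eta}\ge1/\sqrt3-1/4,$$
which forces $\eta>1/100$.

Multiply all utilities by $\min(1,\lambda\sqrt n)/8$ and add $1/2$. The resulting game is $\lambda$-large with utilities in $[0,1]$, and the theorem follows. ∎

In unscaled units, the term $\varepsilon+\delta$ in Lemma 6 becomes $8(\varepsilon+\delta)$. So in this game, every JDP mechanism with $\varepsilon+\delta\le1/1600$ leaves some player, on some input, with expected regret at least $\min(1,\lambda\sqrt n)/1600$. For small constant $\varepsilon$, Theorem 1 is therefore optimal up to its logarithmic factors.

## 7. Polymatrix games

The obstruction in Theorem 2 disappears when utilities are averages of pairwise terms. The proof combines sampling, as in [LMM03], with private selection of a short coordinating message, as in [CLRRW16].

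**Proposition 11.** Let $u_i(a)=\frac1n\sum_{j\ne i}U_{ij}(a_i,a_j)$, where player $i$'s type is an arbitrary list of matrices $U_{ij}\in[0,1]^{A\times A}$. For $1/n\le\varepsilon\le1$, some $(\varepsilon,0)$-JDP mechanism has expected average regret $O((\varepsilon n)^{-1/5}\log(nk))$.

*Proof.* Put $U_{ii}=0$, $L=\lceil(\varepsilon n)^{4/5}\rceil$ and $\gamma=(\varepsilon n)^{1/5}$. A message $\sigma$ is a list of $L$ player–action pairs $(j_l,b_l)$. Define
$$v_i^\sigma(b)=\frac1L\sum_lU_{ij_l}(b,b_l),\qquad x_i^\sigma=\mathrm{Gibbs}(\gamma v_i^\sigma).$$
Let $S(\sigma)$ be the expected total regret under the product distribution $x^\sigma$. Changing one player's type and action changes the total regret by at most $3$. So drawing $\sigma$ from $\mathrm{Gibbs}(-\varepsilon S/6)$ is $(\varepsilon,0)$-private [MT07], and recommending $a\sim x^\sigma$ is JDP.

It remains to show that a good message exists. Brouwer's theorem gives a mixed profile $x$ with $x_i=\mathrm{Gibbs}(\gamma v_i)$, where $v_i(b)=\mathbb E_xu_i(b,a_{-i})$. By Lemma 5(b) and Hoeffding's inequality, its expected average regret is at most $\ln k/\gamma+O(\sqrt{\log k/n})$.

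Draw each $j_l$ uniformly and $b_l\sim x_{j_l}$. Then $\mathbb E\|v_i^\sigma-v_i\|_\infty=O(\sqrt{\log k/L})$. By Lemma 5(a) and Pinsker's inequality, $x_i^\sigma$ is within $\gamma\|v_i^\sigma-v_i\|_\infty$ of $x_i$ in total variation. Hence some message has $S(\sigma)/n=O((\varepsilon n)^{-1/5}\log k)$. By Lemma 5(b), private selection adds at most $6L\ln(nk)/(\varepsilon n)$. ∎

Finally, consider the distributed setting of [LFO26]. Player $i$ averages the payoffs on her $d_i\ge1$ incident edges, rescaled to $[0,1]$. Adjacent games differ on one edge. Let $\bar d$ be the harmonic mean of the degrees.

When $\bar d\ge n^p$, [LFO26] obtain average coarse-correlated regret and Rényi budget $\tilde O(n^{-4p/27})$. Their budget is averaged over the choice of one observed channel. A depth-one version of the mechanism in Section 5 does better, even when every channel is observed.

**Proposition 12.** There is a distributed protocol with average coarse-correlated regret $O(\bar d^{-2/5}\log k)$ whose complete transcripts on any two adjacent games are $\bar d^{-2/5}$-close.

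*Proof.* Put $\rho=\bar d^{-2/5}$, $T=\lceil\bar d^{4/5}\rceil$ and $\gamma_i=\min(T^{-1/2},\sqrt\rho\,d_iT^{-3/2})$. In each round $r\le T$, player $i$ broadcasts
$$a_i^r\sim\mathrm{Gibbs}\Big(\gamma_i\sum_{r'<r}u_i(\cdot,a_{-i}^{r'})\Big).$$

Given the past transcript, changing an edge affects only its two endpoints. It changes their exponents by at most $\gamma_iT/d_i\le\sqrt{\rho/T}$. Lemma 5(a) and composition give $\rho$-closeness.

The Hedge bound gives
$$\max_b\ \mathbb E\,\frac1T\sum_r\big(u_i(b,a^r_{-i})-u_i(a^r)\big)\le\frac{\ln k+1}{\sqrt T}+\frac{\sqrt T\ln k}{\sqrt\rho\,d_i}.$$
Averaging over $i$ replaces $1/d_i$ by $1/\bar d$ and proves the claim. ∎

This is consistent with the all-channel lower bound of [LFO26], whose hard instance is a path.

## 8. What remains open

Two quantitative gaps remain, already for $\lambda=1/n$ and $k=2$.

- Theorem 1 handles $\log|\Theta|$ up to about $n^{1/3}$, while the game in Theorem 2 has doubly exponentially many types. The exact transition is unknown.
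- With unrestricted types, the best error of a weak mediator lies between $\Omega(n^{-1/2})$ and $O(\log\log n/\log n)$.

The mechanisms of Theorem 1 and Proposition 11 are not computationally efficient. The constant $c$ in Theorem 2 is very small and has not been optimized.
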